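\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\ora}{\overrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}

\title{Improved bounds for subdivisions of complete digraphs in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d(k)$ be the least minimum out-degree which forces a tournament to contain a subdivision of the complete directed graph on $k$ vertices. Gir\~ao, Popielarz and Snyder proved that $k^2/4\le d(k)\le (2+o(1))k^2$, and asked whether the lower bound is asymptotically correct. We improve both bounds, showing that $(1/4+c)k^2\le d(k)\le (1/2+o(1))k^2$ for an absolute constant $c>0$ and all large $k$. In particular, the answer to their question is negative. The upper bound extends to any digraph with $k$ vertices and $m\gg k\log k$ edges, for which minimum out-degree $(1/2+o(1))m$ suffices.
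\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{subdivision} of a digraph $D$ is obtained by replacing each edge $xy$ with a directed path from $x$ to $y$, in such a way that no inner vertex of a path belongs to $D$ or to another path. Paths of length $1$ are allowed, and the original vertices are called \emph{branch vertices}. We write $\ora{K}_k$ for the digraph with $k$ vertices and all $k(k-1)$ possible edges, and $T\ora{K}_k$ for any of its subdivisions. This paper concerns the minimum out-degree needed to force a $T\ora{K}_k$ in a tournament.

For undirected graphs, Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} proved that average degree of order $k^2$ forces a subdivision of $K_k$, as had been conjectured by Mader and by Erd\H{o}s and Hajnal. Nothing of the kind is true for general digraphs. Thomassen~\cite{Tho} found digraphs of arbitrarily large minimum out-degree without even directed cycles, and such digraphs have no $T\ora{K}_3$.

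Tournaments behave better. Gir\~ao and Snyder~\cite{GS}, in their work on linkages, showed that for each $k\ge 2$ there is a least integer $d(k)$ such that every tournament $T$ with $\delta^+(T)\ge d(k)$ contains a $T\ora{K}_k$. Gir\~ao, Popielarz and Snyder~\cite{GPS} then found the order of magnitude of this function by proving that
\begin{equation}\label{eq:old}
k^2/4\le d(k)\le (2+o(1))k^2.
\end{equation}
Their lower bound comes from a regular tournament with too few vertices to hold a $T\ora{K}_k$, and they asked whether $d(k)=(1/4+o(1))k^2$.

Several neighbouring problems have been studied since. Dragani\'c, Munh\'a Correia, Sudakov and Yuster~\cite{DMSY} settled a conjecture from~\cite{GPS} on $1$-subdivisions of transitive tournaments. Kim, Lee and Seo~\cite{KLS} found $1$-subdivisions of $\ora{K}_k$ in tournaments which are close to regular, and Gir\~ao and Hancock~\cite{GH} proved an analogue of~\eqref{eq:old} for immersions. To the best of our knowledge, however, neither constant in~\eqref{eq:old} has been improved. Our main result improves both, and reduces the ratio between the bounds from $8$ to less than $2$.

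\begin{theorem}\label{thm:main}
For all sufficiently large $k$,
\[
\left(\frac14+\frac{1}{40000}\right)k^2\le d(k)\le \left(\frac12+o(1)\right)k^2 .
\]
\end{theorem}

The lower bound answers the question of Gir\~ao, Popielarz and Snyder in the negative. It is given by blow-ups of a regular tournament on $357$ vertices, and we have not tried to optimize the constant.

The upper bound is the case $D=\ora{K}_k$ of a more general result. It was observed in~\cite{GPS} that, for some unspecified constant $C$, minimum out-degree $Cm$ forces a subdivision of any digraph with $m$ edges and no isolated vertices. We show that any constant larger than $1/2$ will do, unless the digraph is very sparse.

\begin{theorem}\label{thm:general}
For every $\eps>0$ there is $C>0$ with the following property. Let $k\ge2$ and $m\ge Ck\log k$, and let $D$ be a digraph with $k$ vertices and at most $m$ edges. Then every tournament $T$ with $\delta^+(T)\ge(1/2+\eps)m$ contains a subdivision of $D$ in which all paths have length at most $3$.
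\end{theorem}

The proof in~\cite{GPS} embeds paths greedily and passes to one side of a small cut whenever it gets stuck. We instead choose the branch vertices at random, as is also done in~\cite{DMSY,GH}. The main difficulty is to find the right distribution. The uniform one cannot work in general, since most vertices of $T$ might lie on no cycle at all. We obtain a suitable distribution, together with a way of routing the paths, from a fixed point theorem.

\subsection{Notation and Organization}
Digraphs have no loops or repeated edges, but may have edges in both directions between two vertices. In a tournament $T$ we write $x\to y$ if $xy$ is an edge, $N^+(x)$ and $N^-(x)$ for the out- and in-neighbourhood of $x$, and $\delta^+(T)$ for the minimum out-degree. A \emph{weighting} of $T$ is a function $w\colon V(T)\to[0,\infty)$, and its \emph{total weight} is $\sum_v w(v)$. Parts of a partition may be empty. We put $[k]=\{1,\dots,k\}$, and logarithms are natural.

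In Section~\ref{sec:upper} we prove Theorem~\ref{thm:general}, and with it the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:lower}, which can be read independently, contains the construction for the lower bound. We close in Section~\ref{sec:final} with a limitation of the method and two open problems.

\section{Subdivisions of complete directed graphs}\label{sec:upper}

The proof of Theorem~\ref{thm:general} rests on three lemmas. The first two show that, for any weighting of total weight a little below $\delta^+(T)$, many vertices can be reached from everywhere by many short paths of weight at most $1$. The third converts this into a random routing which uses no vertex too often. We begin with a fact that will let us take union bounds over the vertices of $T$.

\begin{fact}\label{fact:small}
Let $d$ be a positive integer. Every tournament $T$ with $\delta^+(T)\ge d$ has a subtournament $T'$ with $\delta^+(T')\ge d$ and at most $d(2d+1)$ vertices.
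\end{fact}

\begin{proof}
Take a minimal non-empty subtournament $T'$ with $\delta^+(T')\ge d$, and let $L$ be the set of vertices whose out-degree in $T'$ is exactly $d$. Then $\binom{|L|}{2}\le d|L|$, so $|L|\le 2d+1$. Every vertex of $T'$ has an in-neighbour in $L$, since otherwise it could be deleted. Hence $|V(T')|\le d|L|$.
\end{proof}

Zhou, Bang-Jensen and Yan~\cite{ZBY}, strengthening Landau's theorem on kings, showed that every tournament has a `nearly in-dominating' vertex. Their lemma is essentially the case $H=\varnothing$ of the next one, in which the vertices of $H$ may not be used as midpoints.

\begin{lemma}\label{lem:target}
Let $s$ and $\ell$ be positive integers, let $T$ be a non-empty tournament, and let $V(T)=H\cup Z$ be a partition. Then there is a vertex $y$ for which the set
\[
X=\{v\in N^+(y): |N^+(v)\cap N^-(y)\cap Z|<\ell\}
\]
has size at most $(1/2+1/s)|H|+2s\ell$.
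\end{lemma}

\begin{proof}
Put $g(v)=|N^+(v)\cap Z|$ and $g_0=\min_{v\in V(T)} g(v)$. For $j\ge0$ let $C_j=\{v\in V(T): g(v)\le g_0+j\ell\}$. These sets are non-empty and nested, so there is $j\in\{0,\dots,s-1\}$ with
\[
|(C_{j+1}\setminus C_j)\cap H|\le |H|/s.
\]
If $C_j\cap H\ne\varnothing$, let $y$ be a vertex of minimum out-degree in $T[C_j\cap H]$, and otherwise let $y$ be any vertex of $C_j$. In both cases $y\in C_j$, and $y$ has at most $|H|/2$ out-neighbours in $C_j\cap H$.

If $v\in X$ then $y\notin N^+(v)$, and so
\begin{equation}\label{eq:g}
g(v)<|N^+(v)\cap N^+(y)\cap Z|+\ell .
\end{equation}
In particular $g(v)<g(y)+\ell$. Thus $X\subset C_{j+1}\cap N^+(y)$, which gives $|X\cap H|\le |H|/2+|H|/s$.

If $X\cap Z$ is non-empty, choose $v\in X\cap Z$ with at most $|X\cap Z|/2$ out-neighbours in $X\cap Z$. As $X\cap Z\subset N^+(y)\cap Z$, inequality~\eqref{eq:g} gives
\[
g_0\le g(v)<g(y)-|X\cap Z|/2+\ell\le g_0+s\ell-|X\cap Z|/2 .
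\]
Therefore $|X\cap Z|<2s\ell$, and the lemma follows.
\end{proof}

We next describe the way in which paths will be routed. An \emph{$\ell$-scheme} $\sigma$ in $T$ consists of
\begin{itemize}
\item a vertex $y=y(\sigma)$, called the \emph{root};
\item for each $x\in V(T)$, a set $P_\sigma(x)\subset N^+(x)\setminus\{y\}$ of size $\ell$;
\item for each $v\in V(T)$, a set $Q_\sigma(v)\subset N^+(v)\cap N^-(y)$, which has size $\ell$ if $v\in N^+(y)\cap\bigcup_x P_\sigma(x)$, and is empty otherwise.
\end{itemize}
To travel from a vertex $x\in N^+(y)$ to the root, we step to any $v\in P_\sigma(x)$. We then go directly to $y$ if $v\to y$, and through any $u\in Q_\sigma(v)$ if not. Given a weighting $w$, we call $\sigma$ \emph{$w$-cheap} if, for all $x\in V(T)$ and $v\in P_\sigma(x)$,
\[
w(v)\le 1\qquad\text{and}\qquad w(v)+w(u)\le1\ \text{ for every } u\in Q_\sigma(v).
\]

\begin{lemma}\label{lem:cheap}
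Let $s$ and $\ell$ be positive integers, let $\Lambda>0$, and let $T$ be a tournament with
\begin{equation}\label{eq:degree}
\delta^+(T)\ge (1+2/s)\Lambda+(2s+2)\ell .
\end{equation}
Then, for every weighting $w$ of total weight $\Lambda$, at least $\ell$ vertices of $T$ are roots of $w$-cheap $\ell$-schemes.
\end{lemma}

\begin{proof}
We first round the weights, using the standard argument for the half-integrality of fractional vertex covers (cf.~\cite{NT}). For $\theta\in(0,1/2)$ let
\[
Z=\{v:w(v)\le\theta\},\qquad H=\{v:\theta<w(v)\le1-\theta\},\qquad W=\{v:w(v)>1-\theta\}.
\]
Suppose that $\theta$ is chosen uniformly at random. A vertex of weight $a\le1/2$ lies in $H$ with probability $2a$, and otherwise in $Z$. A vertex of weight $a\in(1/2,1]$ lies in $W$ with probability $2a-1$, and otherwise in $H$. Heavier vertices always lie in $W$. So the expected contribution of a vertex $v$ to $|W|+|H|/2$ is $\min\{w(v),1\}$, and we may fix $\theta$ such that
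\[
|W|+|H|/2\le\Lambda .
\]
Note that $w(v)\le1$ and $w(v)+w(u)\le 1$ whenever $v\notin W$ and $u\in Z$.

Let $Y$ be the set of roots of $w$-cheap $\ell$-schemes, and suppose that $|Y|<\ell$. The tournament $T-(W\cup Y)$ is non-empty by~\eqref{eq:degree}. Apply Lemma~\ref{lem:target} to it, with parts $H\setminus Y$ and $Z\setminus Y$, to obtain a vertex $y\notin Y$ and a set $X$. The set $U=W\cup Y\cup\{y\}\cup X$ satisfies
\[
|U|\le |W|+\ell+(1/2+1/s)|H|+2s\ell\le(1+2/s)\Lambda+(2s+1)\ell\le\delta^+(T)-\ell .
\]
Hence, for every $x\in V(T)$, we may choose $P_\sigma(x)$ to be a set of $\ell$ out-neighbours of $x$ outside $U$. By the definition of $X$, every $v\in N^+(y)\setminus U$ has at least $\ell$ out-neighbours in $N^-(y)\cap Z$, so the required sets $Q_\sigma(v)$ can be chosen inside $Z$. This gives a $w$-cheap $\ell$-scheme with root $y\notin Y$, a contradiction.
\end{proof}

For an $\ell$-scheme $\sigma$ and vertices $x,z$, put $f_\sigma(x,z)=0$ if $x\notin N^+(y(\sigma))$, and otherwise put
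\begin{equation}\label{eq:f}
f_\sigma(x,z)=\frac{|P_\sigma(x)\cap\{z\}|}{\ell}+\frac{|\{v\in P_\sigma(x): z\in Q_\sigma(v)\}|}{\ell^2}.
\end{equation}
In the latter case, this is the probability that $z$ is an inner vertex of the path from $x$ to the root when $v$ and $u$ are chosen uniformly. Clearly $0\le f_\sigma(x,z)\le2/\ell$. Moreover, if $\sigma$ is $w$-cheap, then
\begin{equation}\label{eq:cost}
\sum_{z}w(z)f_\sigma(x,z)\le
\begin{cases}1&\text{if } y(\sigma)\to x,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We call a probability distribution $\mu$ on $\ell$-schemes \emph{spread} if each vertex is the root with probability at most $1/\ell$. The \emph{load} of a vertex $z$ under $\mu$ is
\[
\lambda_\mu(z)=\sum_{\rho,\sigma}\mu(\rho)\mu(\sigma)f_\sigma(y(\rho),z).
\]

The following is our key lemma. We treat weights as prices for using vertices, as in the duality theory of multicommodity flows (see~\cite{LR}). Since $\mu$ governs both ends of each path, the load is quadratic in $\mu$. In place of linear programming duality we therefore use an equilibrium argument in the style of Arrow and Debreu~\cite{AD}. It relies on Kakutani's theorem~\cite{Kak}: \emph{if $K$ is a non-empty compact convex subset of a Euclidean space, and $\Phi$ is a map with closed graph which assigns to each point of $K$ a non-empty convex subset of $K$, then $a\in\Phi(a)$ for some $a\in K$.}

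\begin{lemma}\label{lem:fixed}
Let $s,\ell,\Lambda$ and $T$ be as in Lemma~\ref{lem:cheap}. Then there is a spread distribution $\mu$ on the $\ell$-schemes of $T$ such that $\lambda_\mu(z)\le 1/(2\Lambda)$ for every vertex $z$.
\end{lemma}

\begin{proof}
Let $\cM$ be the set of spread distributions, and let $\cW$ be the set of weightings of total weight $\Lambda$. As there are finitely many $\ell$-schemes, both are compact convex subsets of Euclidean spaces. For $w\in\cW$ and $\mu\in\cM$ define
\begin{align*}
\cM(w)&=\{\mu'\in\cM:\mu' \text{ is supported on $w$-cheap schemes}\},\\
\cW(\mu)&=\Big\{w'\in\cW:\sum_z w'(z)\lambda_\mu(z)=\Lambda\max_z\lambda_\mu(z)\Big\}.
\end{align*}
Both sets are convex. By Lemma~\ref{lem:cheap} there are $\ell$ schemes which are $w$-cheap and have distinct roots, and the uniform distribution on them lies in $\cM(w)$. In particular, $\cM$ is non-empty. The set $\cW(\mu)$ is also non-empty, since we may put all the weight on a vertex of maximum load.

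The map $\Phi(\mu,w)=\cM(w)\times\cW(\mu)$ has closed graph. Indeed, suppose that $w_n\to w$ and $\mu'_n\to\mu'$, where $\mu'_n\in\cM(w_n)$. If $\mu'(\sigma)>0$, then $\sigma$ is $w_n$-cheap for all large $n$, and hence $w$-cheap. So $\mu'\in\cM(w)$. Also, both sides of the equation defining $\cW(\mu)$ are continuous in $(\mu,w')$.

Kakutani's theorem now gives $\mu$ and $w$ with $\mu\in\cM(w)$ and $w\in\cW(\mu)$. Let $\rho$ and $\sigma$ be independent samples from $\mu$. By~\eqref{eq:cost},
\[
\Lambda\max_z\lambda_\mu(z)=\bE\sum_z w(z)f_\sigma(y(\rho),z)\le\bP\big(y(\sigma)\to y(\rho)\big)\le\frac12 .
\]
The last inequality holds because the events $y(\sigma)\to y(\rho)$ and $y(\rho)\to y(\sigma)$ are disjoint and equally likely.
\end{proof}

To turn this random routing into disjoint paths we need some standard tools. The first proposition collects McDiarmid's inequality and a consequence of Bernstein's inequality (see~\cite{McD}). The second is the integrality of the bipartite matching polytope (see~\cite[Chapter 18]{Sch}).

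\begin{proposition}\label{prop:conc}
Let $\xi_1,\dots,\xi_n$ be independent random variables, and let $0<t\le1$.
\begin{enumerate}
\item[(a)] If $X$ is a function of $\xi_1,\dots,\xi_n$ which changes by at most $c_i$ when only $\xi_i$ is changed, then $\bP(X\ge\bE X+t)\le\exp(-2t^2/\sum_i c_i^2)$.
\item[(b)] If each $\xi_i$ takes values in $[0,\beta]$, and $X=\sum_i\xi_i$ has mean at most $1$, then $\bP(|X-\bE X|\ge t)\le2\exp(-t^2/(3\beta))$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:matching}
Let $G$ be a bipartite graph with classes $A$ and $A'$. Suppose that $h\colon E(G)\to[0,\infty)$ sums to exactly $1$ at each vertex of $A$, and to at most $1$ at each vertex of $A'$. Then there is a random matching in $G$ which always covers $A$, and contains each edge $e$ with probability $h(e)$.
\end{proposition}

We can now prove Theorem~\ref{thm:general}. In outline, we sample $k$ schemes from the distribution in Lemma~\ref{lem:fixed} and take their roots as branch vertices. This gives a fractional subdivision in which every vertex has some spare capacity. We then split the other vertices at random into parts $V_0,V_1,\dots,V_k$. The paths ending at the $j$th branch vertex receive their first inner vertices from a random matching into $V_j$. One further matching, into $V_0$, supplies all the second inner vertices.

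\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $\eps\le1$ and $V(D)=[k]$. Throughout the proof, implicit constants depend only on $\eps$, and $o(1)$ denotes a quantity which tends to $0$ as $C\to\infty$, uniformly in $k$ and $m$. Set
\[
\gamma=\frac{\eps}{16},\qquad \Lambda=\frac{(1+\eps)m}{2},\qquad s=\left\lceil\frac8\eps\right\rceil,\qquad \ell=\left\lfloor\frac{\eps m}{8s+8}\right\rfloor .
\]
By Fact~\ref{fact:small} we may assume that $|V(T)|=O(m^2)$. Both $2\Lambda/s$ and $(2s+2)\ell$ are at most $\eps m/4$, so~\eqref{eq:degree} holds. Let $\mu$ be the distribution given by Lemma~\ref{lem:fixed}.

Since $m/k\ge C\log k$, we have $\ell=\Theta(m)$, $k/\ell=o(1)$ and $\log m=\log k+\log(m/k)=o(m/k)$. Call an event \emph{unlikely} if its probability is $\exp(-\Omega(m/k))$. A union of $O(m^3)$ unlikely events then has probability $o(1)$.

\begin{claim}\label{claim:branch}
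There are $\ell$-schemes $\sigma_1,\dots,\sigma_k$ with distinct roots $y_1,\dots,y_k$ such that, for every $z\in V(T)$,
\[
F(z):=\sum_{ij\in E(D)}f_{\sigma_j}(y_i,z)\le1-6\gamma .
\]
\end{claim}

\begin{proof}
Sample $\sigma_1,\dots,\sigma_k$ independently from $\mu$. For each $z$ we have
\[
\bE F(z)\le m\lambda_\mu(z)\le\frac1{1+\eps}\le1-8\gamma .
\]
Let $d_i\le 2k$ be the number of edges of $D$ incident with $i$. Changing $\sigma_i$ changes $F(z)$ by at most $2d_i/\ell$, and $\sum_i(2d_i/\ell)^2\le16km/\ell^2=O(k/m)$. By Proposition~\ref{prop:conc}(a), the event $F(z)>1-7\gamma$ is unlikely.

Call an index $i$ \emph{repeated} if $y_i=y_j$ for some $j<i$. As $\mu$ is spread, this has probability at most $k/\ell$. By Markov's inequality, with probability at least $1/2$ there are at most $4mk/\ell$ edges of $D$ incident with repeated indices. Fix an outcome in which this holds and $F(z)\le1-7\gamma$ for all $z$.

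At least $\ell\ge k$ vertices are roots of $\ell$-schemes, so we can make all the roots distinct by replacing the schemes at the repeated indices. This increases each $F(z)$ by at most $(4mk/\ell)(2/\ell)=o(1)$, which is less than $\gamma$ when $C$ is large.
\end{proof}

Fix these schemes. The branch vertex set will be $B=\{y_1,\dots,y_k\}$. An edge $ij$ of $D$ with $y_i\to y_j$ is embedded as a single edge of $T$. For $j\in[k]$, let $E_j$ be the set of edges $ij$ of $D$ with $y_j\to y_i$, so that $|E_j|\le k$. For $e=ij\in E_j$ write $P_e=P_{\sigma_j}(y_i)$, and abbreviate $Q_{\sigma_j}$ to $Q_j$. Define
\[
a_j(v)=\frac{|\{e\in E_j:v\in P_e\}|}{\ell}\qquad\text{and}\qquad b(u)=\frac1\ell\sum_{j=1}^k\ \sum_{v:\,u\in Q_j(v)}a_j(v).
\]
By~\eqref{eq:f} and Claim~\ref{claim:branch}, every vertex $z$ satisfies $\sum_j a_j(z)+b(z)=F(z)\le1-6\gamma$. We shall use several times that
\begin{equation}\label{eq:gamma}
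\frac{x}{1-\gamma}\le x+\gamma\qquad\text{for }0\le x\le1-\gamma .
\end{equation}
For each vertex $z$ put
\[
p_j(z)=\frac{a_j(z)}{1-\gamma}+\frac\gamma k\quad(j\in[k]),\qquad p_0(z)=1-\sum_{j=1}^kp_j(z).
\]
It follows from~\eqref{eq:gamma} that
\begin{equation}\label{eq:p0}
p_0(z)\ge1-\sum_{j=1}^k a_j(z)-2\gamma\ge b(z)+4\gamma .
\end{equation}

\begin{claim}\label{claim:partition}
There is a partition $V(T)\setminus B=V_0\cup V_1\cup\dots\cup V_k$ such that
\begin{align}
R_e:=\sum_{v\in P_e\cap V_j}\frac1{\ell p_j(v)}&\ge1-\gamma &&\text{for all $j\in[k]$ and $e\in E_j$,}\label{eq:i}\\
R_{j,v}:=\sum_{u\in Q_j(v)\cap V_0}\frac1{\ell p_0(u)}&\ge1-\gamma &&\text{whenever $Q_j(v)\ne\varnothing$,}\label{eq:ii}\\
\sum_{j=1}^k\ \sum_{v\in V_j:\,u\in Q_j(v)}\frac{a_j(v)}{\ell p_j(v)}&\le b(u)+\gamma &&\text{for all $u\in V(T)$.}\label{eq:iii}
\end{align}
\end{claim}

\begin{proof}
Independently assign each $z\notin B$ to one part, choosing $V_j$ with probability $p_j(z)$ for $0\le j\le k$. Each left-hand side above is then a sum of independent random variables, one for each vertex outside $B$. Since $p_j\ge\max\{a_j,\gamma/k\}$ for $j\in[k]$ and $p_0\ge4\gamma$, these variables lie between $0$ and $k/(\gamma\ell)=O(k/m)$.

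The three means are $|P_e\setminus B|/\ell$, $|Q_j(v)\setminus B|/\ell$ and at most $b(u)$, respectively. All are at most $1$, and the first two are at least $1-k/\ell\ge1-\gamma/2$. By Proposition~\ref{prop:conc}(b) with $t=\gamma/2$, the failure of any one inequality is unlikely. There are $O(m^3)$ inequalities, so some partition satisfies them all.
\end{proof}

Fix such a partition. We now choose the first inner vertex of every path, in such a way that no vertex is in too much demand as a second inner vertex.

\begin{claim}\label{claim:first}
There are distinct vertices $v_e\in P_e\cap V_j$, one for each $j\in[k]$ and $e\in E_j$, such that for every $u\in V(T)$,
\[
b'(u):=\frac1\ell\sum_{j=1}^k|\{e\in E_j:u\in Q_j(v_e)\}|\le b(u)+3\gamma .
\]
\end{claim}

\begin{proof}
For each $j\in[k]$, join every $e\in E_j$ to every $v\in P_e\cap V_j$ by an edge of value
\[
h(e,v)=\frac{1}{R_e\,\ell\,p_j(v)} .
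\]
These values sum to $1$ at each $e$. By~\eqref{eq:i}, their sum at $v\in V_j$ is at most
\begin{equation}\label{eq:column}
\frac{a_j(v)}{(1-\gamma)p_j(v)}\le1 .
\end{equation}
Take the random matching of $E_j$ into $V_j$ given by Proposition~\ref{prop:matching}, independently for each $j$, and let $v_e$ be the partner of $e$. The vertices $v_e$ are distinct, because the sets $V_j$ are disjoint.

The probability that $v\in V_j$ is matched is at most the left-hand side of~\eqref{eq:column}. Hence, by~\eqref{eq:iii} and~\eqref{eq:gamma},
\[
\bE\, b'(u)\le\frac{b(u)+\gamma}{1-\gamma}\le b(u)+2\gamma\le1 .
\]
Furthermore, $b'(u)$ is a sum of $k$ independent random variables, one for each $j$, with values in $[0,k/\ell]$. By Proposition~\ref{prop:conc}(b), the event $b'(u)>b(u)+3\gamma$ is unlikely. A union bound over $u$ proves the claim.
\end{proof}

If $e=ij\in E_j$ and $v_e\to y_j$, we embed $e$ as the path $y_iv_ey_j$. Let $E^*$ be the set of edges of $D$ which remain to be embedded. For $e\in E^*\cap E_j$ we have $y_j\to v_e$, so $|Q_j(v_e)|=\ell$. Join each such $e$ to every $u\in Q_j(v_e)\cap V_0$ by an edge of value $1/(R_{j,v_e}\,\ell\,p_0(u))$. These values sum to $1$ at each $e\in E^*$. By~\eqref{eq:ii}, Claim~\ref{claim:first}, \eqref{eq:gamma} and~\eqref{eq:p0}, their sum at $u\in V_0$ is at most
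\[
\frac{b'(u)}{(1-\gamma)p_0(u)}\le\frac{b(u)+4\gamma}{p_0(u)}\le1 .
\]
Proposition~\ref{prop:matching} therefore gives distinct vertices $u_e\in V_0$, for $e\in E^*$, with $u_e\in Q_j(v_e)$ whenever $e\in E_j$. We embed $e=ij\in E^*$ as the path $y_iv_eu_ey_j$. All the vertices $v_e$ and $u_e$ are distinct and lie outside $B$, so we have found a subdivision of $D$ whose paths have length at most $3$.
\end{proof}

For fixed $\eps>0$ and large $k$, Theorem~\ref{thm:general} applies to $D=\ora{K}_k$ with $m=k(k-1)$. This gives $d(k)\le(1/2+o(1))k^2$.

\section{Tournaments without large complete subdivisions}\label{sec:lower}

In this section we prove the lower bound in Theorem~\ref{thm:main}. The construction has two ingredients. The first is a regular tournament with a small set $S$ such that, for disproportionately many edges, every cyclic triangle through the edge meets $S$. If the branch vertices are spread evenly, then $S$ is too small to give all these pairs a path of length $2$. The second ingredient is to blow up each vertex into a transitive tournament. As was noted in~\cite{GPS} for the cyclic triangle, two branch vertices in the same class then need a path of length at least $3$. This penalizes any uneven choice of branch vertices.

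Let $G$ be the tournament on $10$ vertices with parts $G_1,\dots,G_6$, where $G_1$ and $G_6$ are cyclic triangles, $G_2,\dots,G_5$ are single vertices, and all edges go from $G_i$ to $G_j$ when $i<j$. Take a regular tournament on $35$ vertices and replace each vertex by a copy of $G$, directing all edges between two copies as in the original tournament. We call these copies \emph{blocks}. Finally, add a set $S$ of $7$ new vertices which induces a regular tournament.

\begin{lemma}\label{lem:regular}
The edges between $S$ and the blocks can be directed so that the resulting tournament $R$, on $357$ vertices, has all out-degrees equal to $178$.
\end{lemma}

\begin{proof}
The out-degrees in $G$ are $8,8,8,6,5,4,3,1,1,1$. So each block splits into five pairs $\{v,v'\}$ whose out-degrees $d^+_G(v)$ and $d^+_G(v')$ within the block sum to $9$. For each pair we have $(8-d^+_G(v))+(8-d^+_G(v'))=7$. We may therefore give $v$ and $v'$ complementary out-neighbourhoods in $S$, of sizes $8-d_G^+(v)$ and $8-d^+_G(v')$. Every vertex in a block now has out-degree $17\cdot10+8=178$. Every vertex of $S$ sends an edge to exactly one vertex in each of the $175$ pairs, so its out-degree is $175+3=178$.
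\end{proof}

Call a pair of vertices of $R$ \emph{special} if they lie in different parts of the same block. The next lemma quantifies the trade-off described above.

\begin{lemma}\label{lem:quadratic}
If $(b_v)_{v\in V(R)}$ are real numbers with sum $k$, then
\[
9\sum_{v\in V(R)}b_v^2+2\sum_{\{u,v\}\text{ special}}b_ub_v\ge\frac{9k^2}{196}.
\]
\end{lemma}

\begin{proof}
We use the Cauchy--Schwarz inequality in the form $\sum_i\alpha_ix_i^2\ge(\sum_ix_i)^2/\sum_i\alpha_i^{-1}$, where all $\alpha_i>0$. Consider one block. Let $c_i$ be the sum of the $b_v$ over its part $G_i$, and let $c=c_1+\dots+c_6$. The contribution of this block to the left-hand side is
\begin{align*}
9\sum_{i=1}^6\sum_{v\in G_i}b_v^2+c^2-\sum_{i=1}^6c_i^2
&\ge c^2+2(c_1^2+c_6^2)+8(c_2^2+c_3^2+c_4^2+c_5^2)\\
&\ge c^2+\frac{c^2}{2\cdot\frac12+4\cdot\frac18}=\frac53c^2 .
\end{align*}
Each $v\in S$ contributes $9b_v^2$. Applying the inequality once more, to the $35$ blocks and the $7$ vertices of $S$, we see that the total is at least
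\[
\frac{k^2}{35\cdot\frac35+7\cdot\frac19}=\frac{9k^2}{196}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $T$ be obtained from $R$ by replacing each vertex $v$ with a transitive tournament on a set $A_v$ of $t$ vertices, and directing the edges between these classes as in $R$. Then $\delta^+(T)=178t$. Give weight $10$ to each vertex of $A_S=\bigcup_{v\in S}A_v$, and weight $9$ to every other vertex. The total weight is $(7\cdot10+350\cdot9)t=3220t$.

Suppose that $T$ contains a $T\ora{K}_k$, and let $b_v$ be the number of its branch vertices in $A_v$. For each of the $\binom k2$ pairs of branch vertices $x,y$, named so that $y\to x$, consider the path from $x$ to $y$ in the subdivision. Define the \emph{cost} of the pair to be the total weight of the inner vertices of this path. There is at least one inner vertex, so the cost is at least $9$. In two cases it is larger.
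\begin{itemize}
\item Suppose that $x$ and $y$ lie in the same class. The class is transitive, and every vertex outside it is joined to $x$ and $y$ in the same direction. So no cyclic triangle contains $x$ and $y$. The path therefore has at least two inner vertices, and the cost is at least $18$.
\item Suppose that $x\in A_u$ and $y\in A_v$, where $\{u,v\}$ is special. A cyclic triangle through $x$ and $y$ cannot lie within the blow-up of their block, since all edges between its parts go forwards. Its third vertex cannot come from another block either, since such a vertex is joined to $x$ and $y$ in the same direction. So the path has an inner vertex in $A_S$ or at least two inner vertices, and the cost is at least $10$.
\end{itemize}
The paths are internally disjoint, so the costs sum to at most $3220t$. By Lemma~\ref{lem:quadratic},
\[
3220t\ge9\binom k2+9\sum_{v\in V(R)}\binom{b_v}2+\sum_{\{u,v\}\text{ special}}b_ub_v\ge\frac92\cdot\frac{197}{196}k^2-9k .
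\]
Multiplying by $178/3220$, we obtain
\begin{equation}\label{eq:lower}
178t\ge\frac{315594}{1262240}k^2-\frac k2=\left(\frac14+\frac{17}{631120}\right)k^2-\frac k2 .
\end{equation}
Now let $t$ be the least integer with $178t\ge(1/4+1/40000)k^2$. Since $17/631120>1/40000$, inequality~\eqref{eq:lower} fails when $k$ is large. Then $T$ contains no $T\ora{K}_k$, and so $d(k)>178t\ge(1/4+1/40000)k^2$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

Theorem~\ref{thm:main} shows that a shortage of vertices is not the only obstruction to a $T\ora{K}_k$, even asymptotically. It does not determine the leading constant of $d(k)$, and we do not expect either of our bounds to be sharp.

\begin{question}
Does $d(k)/k^2$ tend to a limit, and if so, what is its value?
\end{question}

The constant $1/2$ cannot be lowered just by sharpening Lemma~\ref{lem:cheap}. Indeed, take a regular tournament of out-degree $d$ and give every vertex weight $(d+1)/(2d+1)$. The total weight is $d+1$, and any two vertices together weigh more than $1$. Considering the set $P_\sigma(y(\sigma))$, we see that no scheme $\sigma$ is cheap. To go further along these lines, one would need to bound the average weight of a path rather than the maximum, and so take advantage of the pairs which are joined by paths of length $2$.

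The assumption $m\ge Ck\log k$ in Theorem~\ref{thm:general} was used only to pass from the random routing to disjoint paths. It would be interesting to know whether the logarithm is needed.

\begin{question}
Given $\eps>0$, is there a constant $C$ such that every tournament with minimum out-degree at least $(1/2+\eps)m+Ck$ contains a subdivision of every digraph with $k$ vertices and $m$ edges?
\end{question}

\end{document}
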